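\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Path automata and algebras of continuous functions]{Automata on Continuous Paths and the Decision Problem for Algebras of Continuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Decidability, continuous logic, positive bounded formulas, C*-algebras, automata, semialgebraic sets}

\begin{abstract}
We prove that the positive bounded theory of the C*-algebra $C[0,1]$ is decidable. More precisely, the value of a sentence of continuous logic built with $\min$, $\max$, $\inf$ and $\sup$ is an algebraic number, which can be computed exactly. The same holds in every one-dimensional noncommutative CW complex. The proof uses finite automata with semialgebraic constraints which read continuous paths. We also show that the result is sharp in two ways. In dimension at least two, truth values cannot even be approximated effectively. If sums of truth values are allowed, the exact problem is undecidable already for $C[0,1]$.
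\end{abstract}

\maketitle

\section*{Introduction}

Decision problems for spaces of continuous functions have been studied in several languages. Grzegorczyk \cite{Grz51} proves the undecidability of the algebra of closed subsets of the plane, and Rabin \cite{Rab69} proves that the lattice of closed subsets of the line has a decidable theory. Tressl \cite{Tre16} deduces from Rabin's theorem that the lattice-ordered group of continuous real functions on the line is decidable. Multiplication changes the picture: by Cherlin \cite{Che80}, the ring of continuous real functions on $[0,1]$ is undecidable. Thus Tarski's theorem \cite{Tar51} does not pass from numbers to functions in classical logic.

The model theory of Banach spaces and C*-algebras uses other formalisms, namely Henson's positive bounded formulas \cite{Hen76} and continuous logic \cite{BBHU08,FHL21}. In this setting the zero-dimensional case is closely tied to Boolean algebras. For instance, Eagle and Vignati \cite{EV15} prove quantifier elimination for the algebra of continuous functions on the Cantor set. This method stops there, since no other infinite-dimensional unital C*-algebra eliminates quantifiers \cite{EFKV17}. Bankston \cite{Ban88} gives model-theoretic characterizations of the arc and the circle, and Goldbring and Hart \cite{GH24} prove that the hyperfinite II$_1$ factor has a non-computable theory. To our knowledge, the decision problem for the positive bounded theory of the C*-algebra $C[0,1]$ has not been settled.

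In this paper we solve this problem, and more generally the decision problem for all noncommutative CW complexes (shortly: NCCW complexes) in the sense of \cite{ELP98}. We prove that \emph{the positive bounded theory of an NCCW complex is decidable if and only if its dimension is at most one}. In that case the sentences built with the lattice connectives have algebraic values, which we compute exactly.

Two special cases are within reach of \cite{Rab69,Tre16}, and we do not claim them as new: the real Banach space $C([0,1],\R)$ without multiplication, and the approximation of truth values in $C[0,1]$, for which one can round a function to finitely many closed sets. Rounding cannot tell whether a value is exactly $0$, and this is what we have to decide in the presence of multiplication.

In Section \ref{sec:automata} we define path automata. They are a continuous-time variant of the $\mathfrak M$-automata of B\`es \cite{Bes08}, whose transitions are first-order formulas over an infinite alphabet; here $\mathfrak M$ is the real field, and states carry invariants as in hybrid automata \cite{Hz96}. As in \cite{Bes08}, we project by quantifying the labels, and we complement by passing to a finite alphabet. Both steps need a new argument, because witnesses must be continuous, and because a path may cross the boundary of a label infinitely often. The main result of the section is that the complement of the \emph{closure} of a recognizable set is recognizable.

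In Section \ref{sec:logic} we translate formulas into automata, following B\"uchi's method \cite{Buc60}, and we obtain the decision procedure. Section \ref{sec:applications} applies it to graphs and to C*-algebras.

In Section \ref{sec:limits} we consider two extensions. We show that in higher dimension no algorithm approximates truth values, even in the bare language of normed spaces. Then we show that one cannot decide whether a sentence with sums has value $0$ in $C[0,1]$, although all such values can be approximated.

\section{Definitions and notations}

A \emph{normed structure} $\fA$ is a real Banach space with finitely many further operations (possibly constants), which are bounded and uniformly continuous on bounded sets. Terms are built with these operations, addition, and multiplication by rationals. For a C*-algebra the operations are the product, the adjoint and multiplication by $i$. The algebra $C(X)$ consists of complex-valued functions.

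\emph{Lattice formulas} are obtained from the expressions $\|\tau\|$, where $\tau$ is a term, by the constructions
\[
a\varphi+b\quad(a,b\in\mathbb Q),\qquad \min(\varphi,\psi),\qquad \inf_x\varphi .
\]
Variables range over the closed unit ball; a ball of rational radius $r$ is handled by substituting $rx$ for $x$. We use $\max$, $\sup$ and $|\varphi|$ as abbreviations. If we also allow the construction $\varphi+\psi$, we speak simply of \emph{formulas}. These include the usual dense family of formulas of continuous logic \cite{BBHU08}. Every formula defines a bounded, uniformly continuous function on tuples from the unit ball. The theory of $\fA$ is \emph{computable} if some algorithm, given a sentence $\sigma$ and $n\geq1$, returns a rational within $1/n$ of the value $\sigma^{\fA}$.

\begin{exa}
The sentence $\sup_x\inf_y\|x-y^2\|$ has value $0$ in $C[0,1]$, since nowhere vanishing functions are dense and have square roots. It has value $1$ in $C(S^1)$: if $x$ is the identity function and $\|x-y^2\|<1$, then $y^2$ has winding number $1$, which is impossible.
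\end{exa}

\emph{Positive bounded sentences} \cite{Hen76} are built from conditions $\|\tau\|\leq r$ and $\|\tau\|\geq r$, with $r$ rational, using $\wedge$, $\vee$ and quantifiers $\exists,\forall$ over the unit ball. Such a sentence is \emph{approximately true} if, for every $\varepsilon>0$, it holds after all its conditions have been relaxed by $\varepsilon$. The \emph{positive bounded theory} of $\fA$ is the set of approximately true sentences.

Replace the two kinds of conditions by $\|\tau\|-r$ and $r-\|\tau\|$, and $\wedge,\vee,\exists,\forall$ by $\max,\min,\inf,\sup$. This yields a lattice sentence $\sigma$, and approximate truth means that $\sigma^{\fA}\leq0$. Conversely, by pushing affine maps down to the atoms, any assertion $\sigma^{\fA}\leq r$ about a lattice sentence becomes the approximate truth of a positive bounded sentence. So the positive bounded theory is decidable if and only if these assertions are.

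A subset of $\R^N$ is \emph{definable} if it is first-order definable without parameters in $(\R;+,\times,<)$, and \emph{semialgebraic} if parameters are allowed. Algorithms receive definable objects as formulas. We shall use the following classical facts. A point counts as an interval.

\begin{enumerate}[(F1)]
\item \cite{Tar51} The real field has effective quantifier elimination and a decidable theory. The real algebraic numbers are definable and form an elementary subfield.
\item \cite[Chapter 3]{vdD98} Every semialgebraic subset of $\R^N\times\R$ is a finite union of semialgebraic cells. Let $C$ be a cell with projection $D\subseteq\R^N$. Then the fibres of $C$ over $D$ are intervals, $C$ contains the graph of a continuous semialgebraic function on $D$, and some coordinate projection maps $D$ homeomorphically onto an open subset of some $\R^k$.
\item \cite[Theorem 9.2.1]{BCR98} Given finitely many semialgebraic subsets of a compact semialgebraic set $Y$, there is a semialgebraic homeomorphism between $Y$ and a finite simplicial complex under which each of them is a union of open simplices.
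\item (Hardt, see \cite[Theorem 9.3.2]{BCR98}) Given finitely many semialgebraic subsets of $\R\times Y$, with $Y$ semialgebraic, there is a finite semialgebraic partition of $\R$ with the following property. For each part $\Lambda$, some semialgebraic homeomorphism of $\Lambda\times Y$ which preserves the first coordinate maps the trace of each given set onto a set of the form $\Lambda\times Y'$.
\end{enumerate}

\section{Definition and properties of path automata}\label{sec:automata}

A \emph{path} is a continuous map $\gamma:[0,1]\to\R^N$. Sets of paths carry the topology of uniform convergence. We allow $N=0$, in which case there is a single path. A \emph{subdivision} is a sequence $0=t_0<\dots<t_m=1$.

\begin{defi}
A \emph{path automaton} $\cA$ over $\R^N$ consists of a finite set $Q$ of states, together with the following semialgebraic subsets of $\R^N$, called its labels:
\begin{enumerate}[$\bullet$]
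\item an \emph{open} set $U_q$ for every $q\in Q$;
\item a set $V_{qq'}$ for all $q,q'\in Q$;
\item sets $I_q$ and $T_q$ for every $q\in Q$.
\end{enumerate}
A \emph{successful run} on $\gamma$ is a subdivision $(t_0,\dots,t_m)$ with states $q_1,\dots,q_m$ such that $\gamma(0)\in I_{q_1}$, $\gamma(1)\in T_{q_m}$, and
\[
\gamma([t_{i-1},t_i])\subseteq U_{q_i}\quad(1\leq i\leq m),\qquad
\gamma(t_i)\in V_{q_iq_{i+1}}\quad(1\leq i<m).
\]
The set of paths which have a successful run is denoted by $L(\cA)$. Sets of this form are called \emph{recognizable}.
\end{defi}

Note that if $\gamma\in L(\cA)$ and $\rho$ is a continuous non-decreasing map of $[0,1]$ onto itself, then $\gamma\circ\rho\in L(\cA)$.

\begin{exa}\label{exa:omega}
Let $X$ be an open semialgebraic set, and let $X_0,X_1\subseteq X$ be semialgebraic. The set $\Omega(X,X_0,X_1)$ of paths in $X$ which start in $X_0$ and end in $X_1$ is recognized with one state.
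\end{exa}

\begin{exa}\label{exa:loops}
The set of paths in $\R$ with $\gamma(0)=\gamma(1)$ is not recognizable. Indeed, consider successful runs on the paths $t\mapsto s|1-2t|$, for $s>0$. Two of them are in the same state just before time $1/2$. Then the first half of one path, followed by the second half of the other, is accepted too.
\end{exa}

To handle projections we need a weak form of a theorem of Wilkie \cite{Wil05}, which we prove for completeness.

\begin{lem}\label{lem:cover}
Every open semialgebraic set $U\subseteq\R^N\times\R$ is a finite union of open semialgebraic sets whose non-empty fibres over $\R^N$ are intervals.
\end{lem}

\begin{proof}
Write $U$ as a finite union of cells. Let $C$ be one of them, and let $D$, $s:D\to\R$ and $p$ be the base, the function and the coordinate projection given by (F2). The function $s'=s\circ(p|_D)^{-1}\circ p$ is a continuous extension of $s$ to the open set $D'=p^{-1}(p(D))$. Put
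\[
W=\{(x,y)\mid x\in D'\text{ and the segment from }(x,s'(x))\text{ to }(x,y)\text{ lies in }U\}.
\]
This set is semialgebraic, and it is open because segments are compact. Its non-empty fibres are intervals, and $C\subseteq W\subseteq U$.
\end{proof}

\begin{prop}\label{prop:closure}
The following sets of paths are recognizable:
\begin{enumerate}[(1)]
\item the union of two recognizable sets;
\item the set $\{\pi\circ\gamma\mid\gamma\in L\}$, where $L$ is recognizable and $\pi:\R^N\times\R\to\R^N$ is the projection;
\item the set $\Omega\setminus\overline L$, where $\Omega=\Omega(X,X_0,X_1)$ with $X$ bounded, and $L\subseteq\Omega$ is recognizable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take the disjoint union of the two automata.

\smallskip
(2) Let $L=L(\cA)$. Cover each $U_q$ as in Lemma \ref{lem:cover}, and replace $q$ by states $(q,W)$, one for each member $W$ of the cover. The state $(q,W)$ gets the labels $W$, $I_q$ and $T_q$. The transition from $(q,W)$ to $(q',W')$ is labelled by $V_{qq'}$ if $q\neq q'$, and by the whole space otherwise. By Lebesgue's number lemma an old run can be refined into a new one. A new run gives an old one by merging consecutive intervals with the same $q$.

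Hence we may assume that the non-empty fibres of every $U_q$ are intervals. We may also assume that $V_{qq'}\subseteq U_q\cap U_{q'}$ and $I_q,T_q\subseteq U_q$. Let $\cA'$ be obtained by applying $\pi$ to all labels. Clearly $\cA'$ accepts the projection of every path of $L$.

Conversely, consider a successful run of $\cA'$ on $\gamma$. Choose reals $y_0,\dots,y_m$ such that $(\gamma(t_i),y_i)$ lies in $I_{q_1}$ for $i=0$, in $V_{q_iq_{i+1}}$ for $0<i<m$, and in $T_{q_m}$ for $i=m$. Fix $i\geq1$ and put $J=[t_{i-1},t_i]$. The set
\[
O=\{(t,y)\in J\times\R\mid(\gamma(t),y)\in U_{q_i}\}
\]
is open in $J\times\R$, and its fibres are non-empty intervals. For each $t\in J$ choose $z_t$ in the fibre over $t$, taking $y_{i-1}$ and $y_i$ at the two ends. Choose also an open neighbourhood $N_t$ of $t$ in $J$ with $N_t\times\{z_t\}\subseteq O$, which contains no endpoint of $J$ other than possibly $t$. Average the constants $z_t$ by a finite partition of unity subordinate to the sets $N_t$. We get a continuous function on $J$ with graph in $O$ and end values $y_{i-1},y_i$. These functions glue to a function $g$ such that $(\gamma,g)\in L$.

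\smallskip
(3) Let $L=L(\cA)$. By (F3), triangulate $\overline X$ so that $X$, $X_0$, $X_1$ and the traces on $\overline X$ of all labels of $\cA$ are unions of simplices. Here and below, simplices are open. We identify $\overline X$ with the complex, and we compute distances and convex combinations in the complex. By compactness this does not change the topology of $\Omega$. The \emph{carrier} of a point is the simplex which contains it. Our choice of triangulation gives:
\begin{quote}
$(*)$ if two paths in $\overline X$ have the same carrier at every time, and one of them belongs to $L$, then so does the other.
\end{quote}

Let $\Sigma$ be the finite set of simplices contained in $X$. For $\sigma\in\Sigma$ let $\St(\sigma)$ be the union of the simplices which have $\sigma$ as a face, including $\sigma$ itself. Each of them meets the open set $X$, hence lies in it. Thus $\St(\sigma)$ is an open subset of $X$, and therefore of $\R^N$.

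A \emph{plan} is a non-empty word $\sigma_1\dots\sigma_m$ over $\Sigma$. A path $\gamma$ \emph{follows} this plan if, for some subdivision, $\gamma([t_{i-1},t_i])\subseteq\St(\sigma_i)$ for all $i$. The plan is \emph{safe} if no path of $L$ follows it.

\smallskip
\emph{Step 1: a path $\gamma\in\Omega$ lies outside $\overline L$ if and only if it follows a safe plan.}
The paths which follow a given plan form an open set. This proves the ``if'' part.

Assume now that $\gamma$ follows no safe plan, and let $\varepsilon>0$. By Lebesgue's number lemma there are a subdivision $(t_0,\dots,t_m)$ and points $x_1,\dots,x_m\in X$, with carriers $\sigma_1,\dots,\sigma_m$, such that $\gamma([t_{i-1},t_i])$ lies both in $\St(\sigma_i)$ and in the open ball of radius $\varepsilon$ around $x_i$. The plan $\sigma_1\dots\sigma_m$ is not safe, so some $\delta\in L$ follows it. We shall move $\delta$ close to $\gamma$ without changing its carriers.

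For $0<i<m$ choose pairwise disjoint closed intervals $J_i\subseteq(0,1)$, with $t_i$ in the interior of $J_i$, on which $\gamma$ stays within $\varepsilon$ of both $x_i$ and $x_{i+1}$. After reparametrizing $\delta$ we may assume that $\delta([t_{i-1},t_i])\subseteq\St(\sigma_i)$ and that $\delta$ is constant on each $J_i$. Its value on $J_i$ lies in $\St(\sigma_i)\cap\St(\sigma_{i+1})$. Hence the closure of the carrier of this value contains the segment from $x_i$ to $x_{i+1}$.

Let $c$ be the path which runs affinely along this segment during $J_i$, and which equals $x_i$ on the part of $[t_{i-1},t_i]$ outside the intervals $J_j$. Then $c$ is within $\varepsilon$ of $\gamma$, since balls are convex. Moreover $c(t)$ always lies in the closure of the carrier of $\delta(t)$. It follows that for $0<s\leq1$ the path $(1-s)c+s\delta$ has the same carriers as $\delta$. By $(*)$ it belongs to $L$, and for small $s$ it is within $2\varepsilon$ of $\gamma$. Therefore $\gamma\in\overline L$.

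\smallskip
\emph{Step 2: the safe plans form a regular language over $\Sigma$.}
We describe a classical non-deterministic automaton for the unsafe plans. It has an initial state $\iota$, and a state $(\sigma,q,\tau)$ whenever $\sigma,\tau\in\Sigma$, $q\in Q$ and $\tau\subseteq\St(\sigma)\cap U_q$. Such a state is final if $\tau\subseteq T_q$. The moves between these states are:
\begin{enumerate}[$\bullet$]
\item from $\iota$ to $(\sigma,q,\tau)$, reading $\sigma$, if $\tau\subseteq I_q$;
\item from $(\sigma,q,\tau)$ to $(\sigma',q,\tau)$, reading $\sigma'$;
\item from $(\sigma,q,\tau)$ to $(\sigma,q',\tau)$, reading nothing, if $\tau\subseteq V_{qq'}$;
\item from $(\sigma,q,\tau)$ to $(\sigma,q,\tau')$, reading nothing, if one of $\tau,\tau'$ is a face of the other.
\end{enumerate}

Suppose that $\delta\in L$ follows a plan. Cut $\delta$ at the points of the subdivision for the plan and of the subdivision of a successful run. Each piece stays in a set $\St(\sigma)\cap U_q$, which is a union of simplices. Two simplices in the same connected component of such a union are linked inside it by a chain of face relations. So each piece is simulated by moves of the last kind, and each cut by one or two moves of the second and third kinds. The plan is therefore accepted.

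Conversely, take an accepting computation. Consider the path which rests for a positive time at the barycentre of $\tau$ for each successive state $(\sigma,q,\tau)$, and which joins distinct consecutive barycentres by segments. The segment for a move from $\tau$ to $\tau'$ lies in $\tau\cup\tau'$. Hence this path follows the plan which is read, and $\cA$ has a successful run on it. The plan is therefore unsafe.

\smallskip
\emph{Step 3: the automaton.}
Take a complete deterministic automaton for the safe plans, with initial state $p_0$ and transitions $(p,\sigma)\mapsto p\cdot\sigma$. We define a path automaton whose states are the pairs $(p,\sigma)$. Put $U_{(p,\sigma)}=\St(\sigma)$, and
\begin{enumerate}[$\bullet$]
\item $V_{(p,\sigma)(p',\sigma')}=\R^N$ if $p'=p\cdot\sigma'$;
\item $I_{(p,\sigma)}=X_0$ if $p=p_0\cdot\sigma$;
\item $T_{(p,\sigma)}=X_1$ if $p$ is final.
\end{enumerate}
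All other labels are empty. This automaton accepts exactly the paths of $\Omega$ which follow a safe plan, and we conclude by Step 1.
\end{proof}

To compute exact values we shall treat a real threshold as an unknown. A \emph{definable family} $(\cA_\lambda)_{\lambda\in\R}$ of path automata has a fixed set of states, and each of its labels is the fibre over $\lambda$ of a definable subset of $\R\times\R^N$. We then say that the family $(L(\cA_\lambda))_\lambda$ is recognizable. As with the added constants in \cite[Section 6]{Bes08}, the point is that $\lambda$ gives rise to finitely many combinatorial cases, which first-order formulas can tell apart.

\begin{prop}\label{prop:uniform}
The operations of Proposition \ref{prop:closure} effectively transform recognizable families into recognizable families. In $(3)$ we assume that $X,X_0,X_1$ are definable and do not depend on $\lambda$.
\end{prop}

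\begin{proof}
The only choices made above are those of the covers and of the triangulation. We first check that they can be made semialgebraically in $\lambda$.

For the covers, apply the construction of Lemma \ref{lem:cover} to the total set $U\subseteq(\R\times\R^N)\times\R$. This set need not be open, but its fibres $U_\lambda$ are. Hence the fibres $W_\lambda$ of the resulting sets are open, and they form a suitable cover of $U_\lambda$.

For the triangulation, apply (F4) with $Y=\overline X$, and then apply (F3) to one fibre over each part $\Lambda$ of the partition. We obtain a complex $K_\Lambda$ and a semialgebraic family of homeomorphisms $K_\Lambda\to\overline X$ indexed by $\lambda\in\Lambda$. Under them, $X,X_0,X_1$ and the traces of the labels of $\cA_\lambda$ correspond to sets of simplices which do not depend on $\lambda$. Step 2 uses only these finite data, so Step 3 yields a family of automata over $\Lambda$. Make all its labels empty for $\lambda\notin\Lambda$, and take the disjoint union over all parts.

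Once the finite data and the shapes of the defining formulas are fixed, the properties required of the covers and triangulations form a first-order condition on the real coefficients. By (F1) the coefficients can be taken algebraic, so definable choices exist. We find them by enumerating all candidates and testing each one with Tarski's procedure.
\end{proof}

\begin{prop}\label{prop:empty}
Given a recognizable family $(L_\lambda)$, one can compute a formula which defines $\{\lambda\mid L_\lambda\neq\varnothing\}$.
\end{prop}

\begin{proof}
By projecting we may assume that $N=0$. Each label is then either empty or a point, and we can define the set of $\lambda$ for which it is a point. The unique path is accepted if and only if there are distinct states $q_1,\dots,q_m$ for which $I_{q_1}$, $T_{q_m}$ and all the labels $U_{q_i}$ and $V_{q_iq_{i+1}}$ are non-empty. This is a finite disjunction.
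\end{proof}

\section{Logic and path automata}\label{sec:logic}

\begin{defi}\label{def:onedim}
Let $E$ and $F$ be finite-dimensional normed structures in the same language, with definable norms and operations. Let $\alpha,\beta:F\to E$ be definable linear maps which commute with the operations. The \emph{one-dimensional structure} given by these data is
\[
\fA=\{(f,a)\in C([0,1],E)\times F\mid f(0)=\alpha(a),\ f(1)=\beta(a)\},
\]
with pointwise operations and the norm $\|(f,a)\|=\max(\max_t|f(t)|,|a|)$.
\end{defi}

The two boundary values of $f$ are linked through $a$, and Example \ref{exa:loops} shows that an automaton cannot check such a link. We therefore fold the interval. Let $B$ be the open unit ball of $G=E\times E\times F$ for the maximum norm, and put
\[
B_0=B\cap\{(\alpha(a),\beta(a),a)\mid a\in F\},\qquad
B_1=B\cap\{(b,b,a)\mid b\in E,\ a\in F\}.
\]
Let $\Omega_n=\Omega(B^n,B_0^n,B_1^n)$, so that $\Omega_n=(\Omega_1)^n$. A path $\gamma=(g_0,g_1,h)\in\Omega_1$ represents the element $\hat\gamma=(f,h(0))$ of $\fA$, where
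\[
f(t/2)=g_0(t),\qquad f(1-t/2)=g_1(t)\qquad(0\leq t\leq1).
\]
The map $\gamma\mapsto\hat\gamma$ is continuous. Its range is the open unit ball of $\fA$, as one sees by taking $h$ constant. Through this map, a formula $\varphi(x_1,\dots,x_n)$ defines a continuous function on $\Omega_n$, which we also denote by $\varphi$.

We do not try to recognize the set on which $\varphi\leq\lambda$. It is enough to recognize it up to the level set $\varphi=\lambda$, and this weaker property goes through the induction.

\begin{prop}\label{prop:translation}
Given a lattice formula $\varphi(x_1,\dots,x_n)$, one can compute a recognizable family $(L^\varphi_\lambda)$ such that for every real $\lambda$,
\[
\{\gamma\in\Omega_n\mid\varphi(\gamma)<\lambda\}\ \subseteq\ L^\varphi_\lambda\ \subseteq\ \{\gamma\in\Omega_n\mid\varphi(\gamma)\leq\lambda\}.
\]
\end{prop}

\begin{proof}
We use induction on $\varphi$, together with Proposition \ref{prop:uniform}.

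Let $\varphi=\|\tau\|$. For $(\bar b,\bar b',\bar a)\in G^n$ put
\[
u(\bar b,\bar b',\bar a)=\max(|\tau^E(\bar b)|,|\tau^E(\bar b')|),\qquad v(\bar b,\bar b',\bar a)=|\tau^F(\bar a)|.
\]
These functions are continuous and definable. We have $\varphi(\gamma)<\lambda$ if and only if $v(\gamma(0))<\lambda$ and $u(\gamma(t))<\lambda$ for all $t$. The set of such $\gamma\in\Omega_n$ has the form of Example \ref{exa:omega}, and we take it as $L^\varphi_\lambda$.

For $\varphi=\min(\psi,\chi)$ take $L^\psi_\lambda\cup L^\chi_\lambda$.

For $\varphi=-\psi$ take $\Omega_n\setminus\overline{L^\psi_{-\lambda}}$. The set on which $\psi>-\lambda$ is open and disjoint from $L^\psi_{-\lambda}$, which gives the first inclusion. The set on which $\psi<-\lambda$ is contained in $L^\psi_{-\lambda}$, which gives the second.

For $\varphi=a\psi+b$ with $a>0$ take $L^\psi_{(\lambda-b)/a}$. The case $a<0$ reduces to this one and the previous one. If $a=0$, take $\Omega_n$ when $b<\lambda$, and the empty set otherwise.

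For $\varphi=\inf_{x_{n+1}}\psi$ take the projection of $L^\psi_\lambda\subseteq\Omega_n\times\Omega_1$ to $\Omega_n$, removing one real coordinate at a time. By continuity the infimum may be taken over the open unit ball, that is, over $\Omega_1$. If $\varphi(\gamma)<\lambda$ then $\psi(\gamma,\delta)<\lambda$ for some $\delta$, so $\gamma$ lies in the projection. If $\gamma$ lies in the projection then $\psi(\gamma,\delta)\leq\lambda$ for some $\delta$, so $\varphi(\gamma)\leq\lambda$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\fA$ be a one-dimensional structure.
\begin{enumerate}[(1)]
\item The value in $\fA$ of a lattice sentence is a real algebraic number, and one can compute a formula which defines it.
\item The positive bounded theory of $\fA$ is decidable.
\item The theory of $\fA$ is computable.
\end{enumerate}
The algorithms are uniform in the data $E,F,\alpha,\beta$.
\end{thm}

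\begin{proof}
(1) Let $\sigma$ be a lattice sentence. By Propositions \ref{prop:translation} and \ref{prop:empty} we can compute a definition of $\Lambda=\{\lambda\mid L^\sigma_\lambda\neq\varnothing\}$. Since $\Omega_0$ is a single point,
\[
(\sigma^{\fA},+\infty)\subseteq\Lambda\subseteq[\sigma^{\fA},+\infty).
\]
Thus $\sigma^{\fA}=\inf\Lambda$. This number is definable, hence algebraic.

(2) By (1) and (F1) we can decide whether $\sigma^{\fA}\leq r$.

(3) Let $\varphi,\psi$ be lattice formulas and let $n\geq1$. By (1) we can compute an integer $c\geq1$ which bounds $|\varphi|$ and $|\psi|$. Consider the lattice formula
\[
\chi=\max_r\ \min\big(3c+6cn(\varphi-r),\ r+\psi\big),
\]
where $r$ ranges over the multiples of $1/n$ in $[-c,c]$. If $r\geq\varphi+1/n$, the term of index $r$ is at most $-3c$. Every other term is less than $\varphi+\psi+1/n$. For the greatest $r\leq\varphi$, the term equals $r+\psi$, which exceeds $\varphi+\psi-1/n$. Hence $|\chi-(\varphi+\psi)|\leq1/n$ everywhere.

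All constructions of formulas are Lipschitz for the uniform norm, with known constants. By induction, every formula can therefore be effectively and uniformly approximated by lattice formulas. Now apply (1).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Functions on a graph}

Let $\Gamma$ be a finite graph, viewed as a compact space. Orient its edges. A continuous function on $\Gamma$ consists of its values at the vertices and of one function on $[0,1]$ for each edge, with matching end values. This is the situation of Definition \ref{def:onedim}: the spaces $F$ and $E$ are the functions on the vertices and on the edges, and $\alpha,\beta$ are given by the origins and the ends of the edges.

\begin{cor}\label{cor:graph}
The conclusions of Theorem \ref{thm:main} hold for the unital C*-algebra $C(\Gamma)$, in particular for $C[0,1]$ and $C(S^1)$. They also hold for $C(\Gamma,\R)$ with its unit, its product and its lattice operations.\qed
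\end{cor}

\subsection{Noncommutative CW complexes}

We recall the definition from \cite{ELP98}. An NCCW complex of dimension $0$ is a finite-dimensional C*-algebra. An NCCW complex of dimension $d\geq1$ is a C*-algebra of the form
\[
\{(f,a)\in C([0,1]^d,E)\oplus A'\mid f|_{\partial[0,1]^d}=\kappa(a)\},
\]
where $E\neq0$ is a finite-dimensional C*-algebra, $A'$ is an NCCW complex of smaller dimension, and $\kappa$ is a $*$-homomorphism from $A'$ to $C(\partial[0,1]^d,E)$. Examples of dimension $1$ are $C([0,1],M_n(\C))$ and the dimension drop algebras.

\begin{cor}\label{cor:nccw}
The conclusions of Theorem \ref{thm:main} hold for every NCCW complex of dimension at most $1$.
\end{cor}

\begin{proof}
Such an algebra has the form of Definition \ref{def:onedim}, where $E$ and $F$ are direct sums of matrix algebras (with $E=0$ in dimension $0$) and $\alpha,\beta$ are $*$-homomorphisms. The operations and the operator norms are definable. It remains to make $\alpha$ and $\beta$ definable.

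A $*$-homomorphism from $F$ to $E$ is unitarily conjugate to one which places copies of the blocks of its argument, and zero blocks, along the diagonal. Such a map is definable. Choose unitaries $u_0,u_1\in E$ such that $u_0^*\alpha(\cdot)u_0$ and $u_1^*\beta(\cdot)u_1$ have this form. The unitary group of $E$ is path connected, so there is a path $u$ of unitaries from $u_0$ to $u_1$. Then $(f,a)\mapsto(u^*fu,a)$ is an isomorphism onto a one-dimensional structure.
\end{proof}

If $\alpha$ and $\beta$ are unital, the same proof allows a constant for the unit.

\section{Two undecidable extensions}\label{sec:limits}

We show that neither the bound on the dimension, nor the restriction to lattice sentences in Theorem \ref{thm:main}(1), can be removed. Both proofs rely on Trakhtenbrot's theorem \cite{Tra53} in the following form (see \cite{BGG97}): among the equality-free first-order sentences with one binary relation symbol, no recursive set contains all the finitely satisfiable ones and none of the unsatisfiable ones.

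\subsection{Coding finite structures}

We adapt the method of interpretation with parameters to real truth values. Let $\mathcal K$ be a class of finite structures in a finite, possibly many-sorted, relational language. Call $\mathcal K$ \emph{rich} if there are equality-free formulas $\delta(x)$ and $\rho(x,x')$ such that every non-empty finite directed graph, with loops allowed, is isomorphic to the graph which they define in some member of $\mathcal K$.

A \emph{scheme} consists of a formula $D_s(x,\bar p)$ for each sort $s$ and a formula $R^*(\bar x,\bar p)$ for each relation symbol $R$, in the language of a normed structure $\fA$. Let $\eta>0$. A tuple $\bar p$ from the unit ball \emph{codes} $\fG\in\mathcal K$ \emph{with margin} $\eta$ if, for each sort $s$, there is a map $\nu$ from $\{x\mid\|x\|\leq1,\ D_s(x,\bar p)<\eta\}$ to the elements of $\fG$ of that sort, such that:
\begin{enumerate}[(a)]
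\item every element of sort $s$ equals $\nu(x)$ for some $x$ with $D_s(x,\bar p)\leq-\eta$;
\item whenever $\nu(\bar x)$ is defined, we have $R^*(\bar x,\bar p)\leq-\eta$ if $\fG\models R(\nu(\bar x))$, and $R^*(\bar x,\bar p)\geq\eta$ otherwise.
\end{enumerate}

\begin{lem}\label{lem:coding}
Assume that, for a fixed scheme, every member $\fG$ of a rich class is coded in $\fA$ with some margin $\eta_{\fG}$. Then from an equality-free sentence $\theta$ about directed graphs one can compute a sentence $\theta^\sharp$ such that:
\begin{enumerate}[(1)]
\item if $\theta$ has a finite model, then $(\theta^\sharp)^{\fA}\leq-\eta_{\fG}$ for some $\fG$;
\item if $\theta$ is unsatisfiable, then $(\theta^\sharp)^{\fA}\geq0$.
\end{enumerate}
If the scheme consists of lattice formulas, then $\theta^\sharp$ is a lattice sentence.
\end{lem}

\begin{proof}
Extend the scheme to all equality-free formulas by
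\[
(\neg\psi)^*=-\psi^*,\qquad(\psi\vee\chi)^*=\min(\psi^*,\chi^*),\qquad(\exists x\,\psi)^*=\inf_x\max(D_s,\psi^*),
\]
where $s$ is the sort of $x$. Let $\theta'$ say that the graph defined by $\delta,\rho$ is non-empty and satisfies $\theta$. Put $\theta^\sharp=\inf_{\bar p}(\theta')^*$.

(1) Choose $\fG\models\theta'$ in the class, and $\bar p$ which codes it with margin $\eta=\eta_{\fG}$. Property (b) extends to all formulas by induction. Indeed, if $\exists x\,\psi$ is true, (a) provides a witness. If it is false, then every $x$ satisfies $D_s\geq\eta$ or $\psi^*\geq\eta$. Hence $(\theta')^*(\bar p)\leq-\eta$.

(2) Suppose that $(\theta')^*(\bar p)<0$ for some $\bar p$. Consider the structure whose sorts are the (possibly empty) sets on which $D_s<0$, and whose relations are given by $R^*<0$. By induction, $\psi^*<0$ implies that $\psi$ is true in this structure, and $\psi^*>0$ implies that it is false. So $\theta'$ is true there, and $\theta$ has a model.
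\end{proof}

We write $[m]$ for $\{1,\dots,m\}$.

\subsection{Higher dimension}

A locally compact Hausdorff space $W$ \emph{contains grids} if for every $m$ it has connected, relatively compact open subsets $P_1,\dots,P_m$ and $P'_1,\dots,P'_m$ such that the closures within each of the two families are pairwise disjoint, and every $P_i$ meets every $P'_j$. This holds for $\R^d$ when $d\geq2$. It also holds for the Sierpi\'nski carpet, which is locally connected and contains infinitely many horizontal and vertical segments of full length.

Below, $C_b$ and $C_c$ denote the spaces of bounded and of compactly supported continuous functions, and $\oplus_\infty$ is the direct sum with the maximum norm.

\begin{thm}\label{thm:grids}
Let $W$ contain grids, let $E\neq0$ be a finite-dimensional normed space, and let $Z$ be a Banach space. Let $\fA$ be a closed subspace of $C_b(W,E)\oplus_\infty Z$ which contains $C_c(W,E)\oplus0$. Then, in the language of real normed spaces, no recursive set contains all lattice sentences of value at most $-1/25$ in $\fA$ and none of value at least $0$. In particular the theory of $\fA$ is not computable, and its positive bounded theory is undecidable.
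\end{thm}

\begin{proof}
For $x\in\fA$ and $t\in W$, we write $x(t)$ for the value at $t$ of the first component of $x$. We begin by expressing two properties of these values with the norm alone.

The norm of $E$ is convex and homogeneous, so it is differentiable at some unit vector $e$. Its derivative $\ell$ at $e$ is a real linear form with $\ell(e)=\|\ell\|=1$. Fix an integer $K\geq4$ such that
\begin{equation}\label{eq:smooth}
K+\ell(v)\leq|Ke+v|\leq K+\ell(v)+0.01\qquad\text{whenever }|v|\leq3.
\end{equation}
Put $M(y,p)=\|Kp+y\|-K$. Call \emph{bump} a function $k\in C_c(W,[0,1])$ which takes the value $1$. For a bump $k$ and $\|y\|\leq2$ we have
\begin{equation}\label{eq:M}
\sup_{k(t)=1}\ell(y(t))\ \leq\ M(y,ke)\ \leq\ \sup_{k(t)>0}\ell(y(t))+0.01.
\end{equation}
The first inequality follows from \eqref{eq:smooth}. For the second, convexity gives
\[
|Kk(t)e+y(t)|\leq\max(|y(t)|,|Ke+y(t)|)\leq K+\ell(y(t))+0.01 .
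\]
The points where $k$ vanishes, and the component in $Z$, contribute at most $2\leq K-2$ to the norm, and can be ignored.

Next put
\[
H(x,p)=\sup_z\min\big(M(z,p),\ 2-M(z+x,p),\ 2-M(z-x,p)\big).
\]
We claim that for every bump $k$ and $\|x\|\leq1$:
\begin{enumerate}[(i)]
\item if $x(t)\in\{e,-e\}$ whenever $k(t)>0$, then $H(x,ke)\leq0.505$;
\item if $H(x,ke)<0.59$, then $|\ell(x(t))|>0.41$ whenever $k(t)=1$.
\end{enumerate}

For (i), let $\|z\|\leq1$. Since $\|Kke+z\|\geq K-1>1$, this norm is attained at a point $t$ of the support of $k$, and $Kk(t)\geq K-2$. Hence $Kk(t)e+z(t)=Ke+v$ with $|v|\leq3$, and $M(z,ke)\leq\ell(v)+0.01$. For the sign such that $\pm x(t)=e$ we have $M(z\pm x,ke)\geq\ell(v)+1$. So two of the three arguments of the minimum have sum at most $1.01$, which proves (i).

For (ii), take $z=k\,(1-|\ell\circ x|)\,e$. Then $\ell\circ(z\pm x)\leq1$, so $M(z\pm x,ke)\leq1.01$ by \eqref{eq:M}. The hypothesis therefore forces $M(z,ke)<0.59$. By \eqref{eq:M} again, $1-|\ell(x(t))|<0.59$ whenever $k(t)=1$.

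\smallskip
We now define a rich class. For $S\subseteq[m]^2$ and $I,J\subseteq[m]$, let $R_S(I,J)$ mean that $I\times J$ meets $S$. A member of the class has two sorts, each a copy of the power set of some $[m]$, and two relations $R_\Delta$ and $R_S$ between the sorts, where $\Delta$ is the diagonal and $S$ is arbitrary. In the first sort, $I\neq\varnothing$ is expressed by $\exists J\,R_\Delta(I,J)$, and $I\subseteq I'$ by $\forall J\,(R_\Delta(I,J)\to R_\Delta(I',J))$. So the singletons are defined without equality. On singletons, the formula $\forall J\,(R_\Delta(I',J)\to R_S(I,J))$ defines a copy of the graph $([m],S)$.

It remains to code such a structure with margin $1/25=0.04$. Take sets $P_i,P'_j$ as in the definition of grids. Choose bumps $k_i,g_i$ such that $k_i=1$ on $P_i$, $g_i=1$ on the support of $k_i$, and the supports of the $g_i$ are disjoint. Put $k=\sum_ik_i$, and define $k'$ in the same way from the sets $P'_j$. For all $i,j$ choose a bump $q_{ij}$ supported in $P_i\cap P'_j$, and put $q_S=\sum_{(i,j)\in S}q_{ij}$. The parameters are $ke$, $k'e$, $q_\Delta e$, $q_Se$, and the scheme is
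\begin{gather*}
D_1(x)=H(x,ke)-0.55,\qquad D_2(y)=H(y,k'e)-0.55,\\
R_S^*(x,y)=0.7-M(x+y,q_Se),
\end{gather*}
with the same formula for $\Delta$ in place of $S$.

If $D_1(x)<0.04$, then by (ii) and connectedness $\ell\circ x$ is either greater than $0.41$ on all of $P_i$, or less than $-0.41$ on all of $P_i$. Let $\nu(x)$ be the set of indices $i$ of the first kind. For $I\subseteq[m]$, the element $x=\sum_{i\in I}g_ie-\sum_{i\notin I}g_ie$ satisfies $D_1(x)\leq-0.045$ by (i), and $\nu(x)=I$. The second sort is treated likewise. This gives (a).

If $\nu(x)\times\nu(y)$ meets $S$, then $M(x+y,q_Se)>0.82$ by \eqref{eq:M}. Otherwise $\ell\circ(x+y)<0.59$ wherever $q_S>0$, so $M(x+y,q_Se)\leq0.6$; this is also clear when $q_S=0$. This gives (b). We conclude by Lemma \ref{lem:coding} and Trakhtenbrot's theorem.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $A$ be an NCCW complex of dimension $d$, or let $A=C(X)$ for a compact polyhedron $X$ of dimension $d$. The following are equivalent:
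\begin{enumerate}[(1)]
\item $d\leq1$;
\item the positive bounded theory of the C*-algebra $A$ is decidable;
\item the theory of the C*-algebra $A$ is computable;
\item the theory of the Banach space $A$ is computable.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollaries \ref{cor:graph} and \ref{cor:nccw}, (1) implies the other statements. Suppose that $d\geq2$. Then a cell of top dimension gives an ideal $I\cong C_0(\R^d,E)$ of $A$, where $E\neq0$ is a finite-dimensional C*-algebra. The multiplier algebra of $I$ is $C_b(\R^d,E)$. The canonical $*$-homomorphism $A\to C_b(\R^d,E)\oplus A/I$ is injective, hence isometric, and it maps $I$ onto $C_0(\R^d,E)\oplus0$. By Theorem \ref{thm:grids}, statements (2), (3) and (4) all fail.
\end{proof}

\subsection{Sums of truth values}

The proof of Theorem \ref{thm:main}(3) shows that sums add no expressive power up to approximation. For exact questions they make a difference, since they allow the margin of a code to be one of its parameters.

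\begin{thm}\label{thm:sums}
It is undecidable whether a sentence has value $0$ in the Banach space $C([0,1],\R)$. The same holds for the C*-algebra $C[0,1]$.
\end{thm}

\begin{proof}
Consider the structures with domain $[m]^2$, the binary relations ``same row'' and ``same column'', and unary predicates for the diagonal and for a set $S\subseteq[m]^2$. They form a rich class. Indeed, take the diagonal as the set of vertices, and put an edge from $x$ to $x'$ if some element of $S$ lies in the row of $x$ and the column of $x'$.

To code such a structure, choose distinct points $t_c\in[0,1]$ for $c\in[m]^2$. Let $b(t)$ be the distance from $t$ to the set of these points. For small enough $\eta>0$ there are $1$-Lipschitz functions $w_1,\dots,w_4$ of norm at most $1$ such that, for $c=(i,j)$:
\begin{enumerate}[$\bullet$]
\item $w_1(t_c)=6\eta i$ and $w_2(t_c)=6\eta j$;
\item $w_3(t_c)$ equals $6\eta$ if $i=j$, and $0$ otherwise;
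\item $w_4(t_c)$ equals $6\eta$ if $c\in S$, and $0$ otherwise.
\end{enumerate}
The parameters are $b,w_1,\dots,w_4$ and the constant functions $o=1$ and $y=\eta$. In the formulas below, $\eta$ stands for $\|y\|$. Put
\begin{align*}
d(x,w)&=\|2o+x+w\|-\|2o+x\|,\\
N(x)&=d(x,b)+\sum_{j=1}^4\big(d(x,w_j)+d(x,-w_j)\big).
\end{align*}
On the unit ball we have $d(x,w)=\max(x+w)-\max x$.

Given $x$, choose a point $t$ where $x$ attains its maximum. Choose a point $t_c$ nearest to $t$, and put $\nu(x)=c$. We have $w(t)\leq d(x,w)$ for every $w$. Hence $|t-t_c|\leq d(x,b)$ and
\[
0\leq d(x,w_j)-w_j(t)\leq d(x,w_j)+d(x,-w_j).
\]
Since $w_j$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:N}
|d(x,w_j)-w_j(t_{\nu(x)})|\leq N(x).
\end{equation}

Let $D(x)=2N(x)-\eta$. For $x_c(t)=1-|t-t_c|$ and any $1$-Lipschitz $w$ in the unit ball we have $d(x_c,w)=w(t_c)$. So $D(x_c)=-\eta$ and $\nu(x_c)=c$, which gives (a). Code the two binary relations by $|d(x,w_j)-d(x',w_j)|-3\eta$ for $j=1,2$, and the two predicates by $3\eta-d(x,w_j)$ for $j=3,4$. Since $D(x)<\eta$ means that $N(x)<\eta$, property (b) follows from \eqref{eq:N}.

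By Lemma \ref{lem:coding}, the sentence $\min(\theta^\sharp,0)$ has value $0$ if $\theta$ is unsatisfiable, and a negative value if $\theta$ has a finite model. Trakhtenbrot's theorem gives the first statement. For the second, replace every variable $x$ inside a term by $(x+x^*)/2$.
\end{proof}

\section{Discussion and conclusion}

Corollary \ref{cor:dichotomy} settles the decision problem for NCCW complexes. For the algebra of continuous functions on $[0,1]$ the answer depends on the formalism. The classical theory of the real ring is undecidable \cite{Che80}. Sentences of continuous logic have computable values, but one cannot decide whether they vanish. The positive bounded theory is decidable.

Our procedure determinizes an automaton at each negation, and it gives no elementary bound on the running time. We have not studied the complexity of the problem, nor the degrees of the algebraic numbers in Theorem \ref{thm:main}.

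For arbitrary compact spaces $X$, dimension alone does not determine the answer: the Sierpi\'nski carpet is one-dimensional, and Theorem \ref{thm:grids} applies to it. We do not know whether the theory of $C(X)$ can be computable for some $X$ of covering dimension at least two. The proof of Theorem \ref{thm:grids} needs connected open sets, so spaces which are far from locally connected are the natural candidates.

\end{document}
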